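# Large deviations for the 3D globally modified Navier–Stokes equations with transport noise: the sharp threshold and the supercritical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Luo proved a large deviation principle (LDP) for the globally modified Navier–Stokes equations with dissipation $(-\Delta)^\Lambda$ and transport noise with Cameron–Martin space $H^r$. Their proof needs $\Lambda+r>5/2$. We prove a full LDP for every $\Lambda>1$ and every $r\in[0,3/2]$, with a relaxed rate function. We also show that the LDP in their form holds if and only if $\Lambda+r\ge5/2$. Below this threshold the skeleton equation has non-unique solutions, even under the energy inequality. For $\Lambda=1$ we obtain the full LDP at $r=3/2$, and for every $r$ the exact rate at all paths without anomalous dissipation.

## 1. Setting and results

### 1.1 The model

Let $H$ be the space of real, mean-zero, divergence-free $L^2$ fields on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto $H$. The corresponding Sobolev spaces $H^s$ carry the norms $\|u\|_s=\|(-\Delta)^{s/2}u\|$, which increase with $s$. We write $L^pH^s$ for $L^p(0,T;H^s)$, $P_m$ for the projection onto the modes $|k|\le m$, and $\pi_k$ for the projection of $\mathbb R^3$ onto $k^\perp$. For divergence-free $g$, the operator $X_gu=\Pi(g\cdot\nabla u)$ is skew-symmetric on smooth fields in $H$.

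Fix $N,\nu,T,L>0$ and
$$\Lambda\ge1,\qquad 0\le r\le 3/2,\qquad 3/4\le\sigma<\Lambda .$$
Put
$$A=(-\Delta)^\Lambda,\qquad B(u)=\min\{1,N/\|u\|_\sigma\}\,X_uu,\qquad \varepsilon_n=\Big(\sum_{1\le|k|\le n}|k|^{-2r}\Big)^{-1}.$$
Then $\varepsilon_n\to0$. Let $(e_j)$ be the usual orthonormal basis of $H$, made of fields $\sqrt2\,a\cos(2\pi k\cdot x)$ and $\sqrt2\,a\sin(2\pi k\cdot x)$ with $a\perp k$. Let $k_j$ be the wave vector of $e_j$, and put $f_j=\sqrt{3\nu}\,|k_j|^{-r}e_j$. With independent Brownian motions $\beta_j$, we study
$$du^n=-\big(Au^n+B(u^n)\big)dt+\sqrt{\varepsilon_n}\sum_{|k_j|\le n}X_{f_j}u^n\circ d\beta_j,\qquad u^n(0)=u_0^n.\tag{1}$$
This is the equation of Liu and Luo [LL] in a real basis, with $\sigma=1-\delta$. All initial data are deterministic and have norm at most $L$.

Put $\kappa=3\nu/5$ and $\bar A=A-\kappa\Delta$. The *skeleton equation* with control $g\in L^2H^r$ is
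$$\partial_tu=-\bar Au-B(u)+X_gu,\qquad u(0)=u_0.\tag{2}$$
A *weak solution* is a weakly continuous $u\in L^\infty H\cap L^2H^\Lambda$ that satisfies (2) tested against every $e_j$. The cost of $g=\sum_jh_jf_j$ is
$$\mathcal C(g)=\frac12\int_0^T\sum_jh_j^2\,dt=\frac1{6\nu(2\pi)^{2r}}\int_0^T\|g\|_r^2\,dt .$$
We call $g$ *regular* if $g\in L^2H^2$. For such $g$, equation (2) has a unique weak solution $v(u_0,g)$, by Lemma 3 below.

We work in the Polish space
$$\mathcal E=\Big\{u\in C([0,T];H^{-1}):\ \sup_t\|u\|\le L,\ \ 2\int_0^T\|u\|_\Lambda^2\,dt\le L^2\Big\},\qquad d(u,v)=\sup_t\|u-v\|_{-1}.$$
By interpolation, convergence in $\mathcal E$ implies convergence in $C([0,T];H^{-s})$ for $s>0$ and in $L^2H^s$ for $s<\Lambda$. On $\mathcal E$ define
$$I_{u_0}(u)=\inf\{\mathcal C(g):\ u\text{ is a weak solution of (2) with control }g\},$$
$$J_{u_0}(u)=\lim_{\rho\downarrow0}\ \inf\{\mathcal C(g):\ g\text{ regular},\ d(v(u_0,g),u)<\rho\}.$$
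The first is the rate function of [LL]. The second is the lower semicontinuous envelope of the cost of regular controls.

All LDPs have speed $\varepsilon_n^{-1}$. We use the local rate
$$\underline R(u)=-\lim_{\rho\downarrow0}\limsup_{n}\varepsilon_n\log\mathbb P\big(d(u^n,u)<\rho\big),$$
and we define $\overline R(u)\ge\underline R(u)$ in the same way with $\liminf$.

### 1.2 Previous results

Liu and Luo [LL, Theorem 1.6] state an LDP with rate function $I_{u_0}$, uniform over initial data with the weak topology, for $\Lambda\in(1,2)$, $\sigma=1$ and $r\in(0,3/2)$. Their proof rests on uniqueness for (2), which they establish only for $\Lambda+r>5/2$ [LL, Lemma 5.5]. They leave uniqueness and the LDP open for $\Lambda=1$ [LL, Remark 1.5].

To my knowledge this is the best large deviation result for (1). Later work on this scaling limit, such as [Ag, ABL], concerns global regularity.

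For passive scalars, Galeati and Luo [GL] proved the LDP for all $r\in(0,3/2)$. There the skeleton equation is well posed for every divergence-free $L^2_{t,x}$ drift. For the 3D Navier–Stokes equations with additive noise, the skeleton equation is not well posed. In that setting Gess, Heydecker and Wu [GHW] obtain matching bounds on the closure of a weak–strong uniqueness class.

### 1.3 New results

**Theorem 1.** Let $u_0^n\to u_0$ in $H$.

(a) If $\Lambda>1$, then for every $r\in[0,3/2]$ the sequence $(u^n)$ satisfies the full LDP in $\mathcal E$ with the good rate function $J_{u_0}$.

(b) If $\Lambda=1$, then for every $r\in[0,3/2]$ the upper bound holds on closed sets with $I_{u_0}$, and the lower bound holds on open sets with $J_{u_0}$. Moreover $\underline R(u)=\overline R(u)=J_{u_0}(u)$ at every $u\in\mathcal E$ with $D(u)\le0$, where
$$D(u)=\|u_0\|^2-\|u(T)\|^2-2(1+\kappa)\int_0^T\|u\|_1^2\,dt.$$

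**Theorem 2.** The following are equivalent.

1. $\Lambda+r\ge5/2$.
2. Weak solutions of (2) are unique for all $u_0$ and all $g\in L^2H^r$.
3. $I_{u_0}=J_{u_0}$ for all $u_0$.
4. Whenever $u_0^n\rightharpoonup u_0$, the sequence $(u^n)$ satisfies an LDP whose rate function depends only on $u_0$.

In that case the rate function is $I_{u_0}$. This includes the case $\Lambda=1$, $r=3/2$.

**Theorem 3.** Let $\Lambda+r<5/2$ and $\eta>0$.

(a) There are a control $g$ with $\mathcal C(g)<\eta$ and a nonzero weak solution $u\in\mathcal E$ of (2) with $u_0=0$. There are also smooth data $u_0^n\rightharpoonup0$ for which $\overline R(u)\le\eta$.

(b) There are a smooth $u_0$ and a control $g$ with $\mathcal C(g)<\eta$ for which (2) has two distinct weak solutions. Both have $J_{u_0}\le\eta$, and both satisfy
$$\|u(t)\|^2+2\int_0^t\langle\bar Au,u\rangle\,ds\le\|u_0\|^2\qquad\text{for all }t.$$
For one of them the inequality is strict at $t=T$.

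Thus the uniqueness question of [LL, Remark 1.5] has a negative answer for every $r<3/2$. Also, [LL, Theorem 1.6] is false as stated when $\Lambda+r<5/2$, and Theorem 1(a) is the LDP that holds there.

One case is not settled here. For $\Lambda=1$ and $r<3/2$, I do not determine the rate at paths with both $D(u)>0$ and $I_{u_0}(u)<J_{u_0}(u)$.

## 2. Preliminaries

The first lemma is a version of an estimate of Romito [Ro].

**Lemma 1.** We have $\|B(u)-B(v)\|_{-1}\le C\|u-v\|_\sigma$. For $u,v\in H^\Lambda$ and $w=u-v$, we have $\langle B(u),u\rangle=0$ and
$$|\langle B(u)-B(v),w\rangle|\le\tfrac14\|w\|_\Lambda^2+C\|w\|^2.\tag{3}$$

*Proof.* Since $H^\sigma\subset L^4$, we have $\|u\otimes v\|_{L^2}\le C\|u\|_\sigma\|v\|_\sigma$. Write $F_u=\min\{1,N/\|u\|_\sigma\}$ and assume $\|v\|_\sigma\le\|u\|_\sigma$. Then
$$F_u\,u\otimes u-F_v\,v\otimes v=F_u(u\otimes w+w\otimes v)+(F_u-F_v)\,v\otimes v .$$
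We have $F_u\|u\|_\sigma\le N$ and $|F_u-F_v|\,\|u\|_\sigma\|v\|_\sigma\le N\|w\|_\sigma$. So the right side has $L^2$ norm at most $CN\|w\|_\sigma$. Applying $\Pi\operatorname{div}$ gives the Lipschitz bound. Finally,
$$\|w\|_\sigma\|w\|_1\le\|w\|_\Lambda^{1+\sigma/\Lambda}\|w\|^{1-\sigma/\Lambda},$$
and Young's inequality gives (3). ∎

For $|k_j|\le n$ put $Y_j=\sqrt{\varepsilon_n}X_{f_j}$, and set
$$S_n=\tfrac12\sum_jY_j^2,\qquad s_n(u)=-\langle S_nu,u\rangle=\tfrac12\sum_j\|Y_ju\|^2,\qquad \theta_k^2=\varepsilon_n|k|^{-2r}\mathbf 1_{1\le|k|\le n}.$$
Then $\sum_k\theta_k^2=1$ and $\theta_k^2\le\varepsilon_n$. The next computation is due to Flandoli and Luo [FL]. We repeat it to include the endpoint values of $r$.

**Lemma 2.** $S_n$ is a symmetric Fourier multiplier with $0\le-S_n\le c(-\Delta)$, where $c=3\nu/2$. For each $i$, $S_ne_i\to\kappa\Delta e_i$.

*Proof.* For $b\perp l$, direct computation gives
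$$S_n(be^{2\pi il\cdot x})=-4\pi^2c\sum_k\theta_k^2\,|\pi_kl|^2\,\pi_l\pi_{l-k}b\;e^{2\pi il\cdot x},$$
where the term $k=l$ vanishes. This proves the first claim.

The sum $\sum_k|k|^{-2r}$ diverges, so the weights $\theta_k^2$ give vanishing mass to bounded sets. Comparing sums with integrals shows that they make $k/|k|$ asymptotically uniform on the sphere. Also $\pi_{l-k}-\pi_k\to0$ as $|k|\to\infty$. For $\xi$ uniform on the sphere, symmetry gives
$$\mathbb E\,|\pi_\xi l|^2\pi_l\pi_\xi b=|l|^2b\;\mathbb E(1-\xi_3^2)(1-\xi_1^2)=\tfrac25|l|^2b .$$
Finally, $2c/5=\kappa$. ∎

We use two standard results. The first is the Krylov–Rozovskii theorem [LR, Theorems 4.2.4 and 4.2.5]. On a Gelfand triple, an equation with hemicontinuous, weakly monotone, coercive coefficients of linear growth has a unique strong solution. This solution is continuous in $H$, and Itô's formula holds for $\|\cdot\|^2$.

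The theorem applies to the Itô form of (1) on $H^\Lambda\subset H\subset H^{-\Lambda}$, by Lemma 1 and the identity $2\langle S_nw,w\rangle+\sum_j\|Y_jw\|^2=0$. Itô's formula gives, almost surely,
$$\|u^n(t)\|^2+2\int_0^t\|u^n\|_\Lambda^2\,ds=\|u_0^n\|^2.$$
In particular $u^n\in\mathcal E$.

Call $g=\sum_jh_jf_j$ *admissible* if it is progressively measurable with values in $P_nH$, and $\mathcal C(g)$ is a bounded random variable. Let $u^{n,g}$ be the solution map of (1) evaluated at $\beta+\varepsilon_n^{-1/2}\int_0^\cdot h$. By Girsanov's theorem, $u^{n,g}\in\mathcal E$ almost surely, and it solves
$$du=\big((S_n-A)u-B(u)+X_gu\big)dt+\sum_jY_ju\,d\beta_j .\tag{4}$$

The second result is the Boué–Dupuis formula [BD], [BuD, Theorem 8.3]. For bounded Borel $F:\mathcal E\to\mathbb R$,
$$-\varepsilon_n\log\mathbb E\,e^{-F(u^n)/\varepsilon_n}=\inf_{g\text{ admissible}}\mathbb E\big[\mathcal C(g)+F(u^{n,g})\big].\tag{5}$$

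**Lemma 3.** For regular $g$, equation (2) has a unique weak solution $v=v(u_0,g)$. It lies in $C([0,T];H)$ and satisfies
$$\|v(t)\|^2+2\int_0^t\langle\bar Av,v\rangle\,ds=\|u_0\|^2.$$
If $\bar u$ is a weak solution of the same equation with an additional force $\phi_1+\phi_2$, then
$$\sup_t\|v-\bar u\|+\|v-\bar u\|_{L^2H^\Lambda}\le C\big(\|u_0-\bar u(0)\|+\|\phi_1\|_{L^1H}+\|\phi_2\|_{L^2H^{-\Lambda}}\big).$$
The constant $C$ does not depend on $g$, and the same estimate holds on subintervals.

*Proof.* Existence follows by Galerkin approximation. Since $H^2\subset L^\infty$, the operator $X_g$ maps $L^\infty H$ into $L^2H^{-1}$. The Lions–Magenes lemma therefore allows us to test with $v$ and with $w=v-\bar u$. The transport term vanishes, and (3) gives
$$\tfrac d{dt}\|w\|^2+\|w\|_\Lambda^2\le C\|w\|^2+2\|\phi_1\|\,\|w\|+C\|\phi_2\|_{-\Lambda}^2.$$
Apply Gronwall's lemma. ∎

In particular $v(u_0,g)$ depends continuously and causally on regular $g$. It is therefore adapted when $g$ is admissible.

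**Lemma 4.** Let $w_n\in\mathcal E$, $w_n(0)\rightharpoonup u_0$, and $g_n\rightharpoonup g$ in $L^2H^r$. Suppose that for each $i$, $w_n$ satisfies the time-integrated equation (2) with control $g_n$, tested against $e_i$, up to an error that tends to zero uniformly in $t$. Then a subsequence converges in $\mathcal E$ to a weak solution with data $(u_0,g)$.

*Proof.* The integrand in the equation for $\langle w_n,e_i\rangle$ is bounded by $C_i(1+\|g_n(t)\|)$. So its time integral is bounded in $C^{1/2}$. By Arzelà–Ascoli, every coefficient converges uniformly along a subsequence. Since $\|w_n(t)\|\le L$, this is convergence in $\mathcal E$. The resulting strong convergence in $L^2H^\sigma$ lets us pass to the limit in $B(w_n)$ and in $g_n\otimes w_n$. ∎

Lemma 4 shows that $I_{u_0}$ has compact sublevel sets and that $I_{u_0}\le J_{u_0}$. Since $J_{u_0}$ is lower semicontinuous, it is also a good rate function.

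## 3. Bounds valid for all parameters

**Proposition 5.** Let $u_0^n\rightharpoonup u_0$. Then $(u^n)$ is exponentially tight in $\mathcal E$, and
$$I_{u_0}\le\underline R\le\overline R\le J_{u_0}.$$
If $\underline R(u)<\infty$, then along a subsequence there are admissible controls $g_n$ such that
$$u^{n,g_n}\to u\ \text{ in probability in }\mathcal E,\qquad\limsup_n\mathbb E\,\mathcal C(g_n)\le\underline R(u).\tag{6}$$

Given exponential tightness, the upper bound holds on closed sets with $\underline R$, and the lower bound holds on open sets with $\overline R$. This is the usual covering argument [DZ, Lemma 1.2.18 and Theorem 4.1.11]. So it will suffice to identify the local rates.

*Proof.* Let $M_i$ be the martingale part of $\langle u,e_i\rangle$ in (4). By Bessel's inequality,
$$\frac{d\langle M_i\rangle}{dt}=\varepsilon_n\sum_{|k_j|\le n}\langle f_j\cdot\nabla e_i,u\rangle^2\le C_i\varepsilon_n.\tag{7}$$

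*Exponential tightness.* Take $g=0$. The drift of $\langle u^n,e_i\rangle$ is bounded by a constant depending only on $i$. Write $M_i$ as a time-changed Brownian motion. Then (7), Brownian scaling and Fernique's theorem give
$$\mathbb P\big(\|M_i\|_{C^{1/4}}>y\big)\le C\exp\big(-y^2/(C_i'\varepsilon_n)\big).$$
Given $K$, we can therefore choose $y_i$ such that, for all $n$,
$$\mathbb P\big(\|\langle u^n,e_i\rangle\|_{C^{1/4}}>y_i\big)\le2^{-i}e^{-K/\varepsilon_n}.$$
The set of $u\in\mathcal E$ with $\|\langle u,e_i\rangle\|_{C^{1/4}}\le y_i$ for all $i$ is compact.

*The bound $\overline R\le J_{u_0}$.* Let $g$ be regular and deterministic, and let $v=v(u_0,g)$. Consider $u^{n,P_ng}$. By (7), every subsequence has a further subsequence along which all $M_i$ tend to zero uniformly, almost surely. Lemmas 2, 3 and 4 then show that $u^{n,P_ng}\to v$ in probability.

Apply (5) with $F=K\mathbf 1_{\{d(\cdot,v)\ge\rho\}}$ and $K>\mathcal C(g)$. This gives
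$$\liminf_n\varepsilon_n\log\big(\mathbb P(d(u^n,v)<\rho)+e^{-K/\varepsilon_n}\big)\ge-\mathcal C(g).$$
Hence, for every $\rho>0$,
$$\liminf_n\varepsilon_n\log\mathbb P\big(d(u^n,v(u_0,g))<\rho\big)\ge-\mathcal C(g).\tag{8}$$
This implies $\overline R\le J_{u_0}$.

*Proof of (6).* Choose $n_k\uparrow\infty$ with
$$\varepsilon_{n_k}\log\mathbb P\big(d(u^{n_k},u)<1/k\big)\ge-\underline R(u)-1/k.$$
Formula (5) with $F=k\mathbf 1_{\{d(\cdot,u)\ge1/k\}}$ gives an admissible $g_{n_k}$ such that
$$\mathbb E\,\mathcal C(g_{n_k})+k\,\mathbb P\big(d(u^{n_k,g_{n_k}},u)\ge1/k\big)\le\underline R(u)+2/k .$$

*The bound $I_{u_0}\le\underline R$.* Along a further subsequence, $\mathbb Eg_n\rightharpoonup g$ in $L^2H^r$. By convexity, $\mathcal C(g)\le\underline R(u)$. By bounded convergence, $u^{n,g_n}\to u$ in $L^2(\Omega;L^2H^\sigma)$. Test (4) against $e_i$, take expectations, and let $n\to\infty$. Since $u$ is deterministic, we find that it solves (2) with control $g$. ∎

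## 4. Proof of Theorem 1

We compare $u^{n,g_n}$ with the skeleton solution $v(u_0,g_n)$ for the same random control. We never pass to the limit in the control, so uniqueness for rough controls is not needed.

A direct energy estimate fails, because the noise transfers energy to high frequencies at a rate of order one. As in homogenization, we remove this part of the solution with a corrector. The corrector is a truncated Wiener chaos expansion, in the spirit of [LJR]. It is small in $L^\infty$, so its interaction with any control of bounded cost is negligible.

### 4.1 The corrector

Fix a deterministic $u\in\mathcal E$ and an integer $m$. Put $z_0=P_mu$ and
$$z_{p+1}(t)=\sum_j\int_0^te^{(t-s)(S_n-A)}Y_jz_p(s)\,d\beta_j(s),\qquad p\ge0.$$
Each $z_p$ is a trigonometric polynomial in $x$. We suppress its dependence on $n$ and $m$. Let $q=c/(1+c)<1$.

**Lemma 6.** (i) $\mathbb E\int_0^T\|z_p\|_\Lambda^2\,dt\le Cq^p$, with $C$ independent of $n,m,p$.

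(ii) For fixed $m$ and $p\ge1$, $\ \mathbb E\|z_p\|_{L^\infty([0,T]\times\mathbb T^3)}^2\to0$ as $n\to\infty$.

*Proof.* (i) Let $b_p=\mathbb E\int_0^T(\|z_p\|_\Lambda^2+s_n(z_p))\,dt$. Itô's formula gives $b_{p+1}\le\mathbb E\int_0^Ts_n(z_p)\,dt$. Since $s_n\le c\|\cdot\|_\Lambda^2$, the right side is at most $qb_p$. Also $b_0\le(1+c)L^2$.

(ii) By linearity we may assume $z_0=b(t)e^{2\pi il\cdot x}$, with $b$ bounded, deterministic and complex-valued. Constants may now depend on $p$ and $z_0$, but not on $n$. Put
$$\mu_p(k)=\sup_t\mathbb E|\hat z_p(t,k)|^2,\qquad N_p=\sum_k|k|^{2\Lambda}\mu_p(k).$$
At frequency $k$, the semigroup has norm at most $e^{-t|2\pi k|^{2\Lambda}}$. The operator $Y_j$ shifts frequencies by $\pm k_j$. So Itô's isometry gives
$$|k|^{2\Lambda}\mu_{p+1}(k)\le C\sum_{k'}\theta_{k-k'}^2\,|k'|^2\mu_p(k').$$
Summing over $k$ gives $N_{p+1}\le CN_p$, so each $N_p$ is bounded uniformly in $n$. Using $\theta^2\le\varepsilon_n$ instead gives $\mu_{p+1}(k)\le C\varepsilon_nN_p$. Thus, for $p\ge1$ and every $K\ge1$,
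$$\delta_n^2:=\sup_t\mathbb E\|z_p(t)\|^2\le C(\varepsilon_nK^3+K^{-2}).$$
Hence $\delta_n\to0$.

For $s<t$, the increment $z_p(t)-z_p(s)$ is $(e^{(t-s)(S_n-A)}-1)z_p(s)$ plus a stochastic integral over $[s,t]$. Since $(1-e^{-y})^2\le y$ for $y\ge0$,
$$\mathbb E\|z_p(t)-z_p(s)\|^2\le C(t-s)(N_p+N_{p-1}).$$
For spatial increments,
$$\mathbb E\|z_p(t,\cdot+h)-z_p(t)\|^2\le C|h|^2N_p .$$

The law of the noise is translation invariant. So the process $z_p(\cdot,\cdot+h)$ has the law of $e^{2\pi il\cdot h}z_p$. Consequently the second moments of $z_p(t,x)$ and of its increments do not depend on the base point $x$. The three $L^2_x$ bounds above therefore hold pointwise in $x$.

The variable $z_p(t,x)$ lies in the $p$-th Wiener chaos. On that space all $L^a(\Omega)$ norms with $2\le a<\infty$ are equivalent, with constants depending only on $a$ and $p$ [Ja, Theorem 5.10]. Taking the geometric mean of the bound by $\delta_n$ and the increment bound, we get
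$$\|z_p(t,x)-z_p(s,y)\|_{L^{20}(\Omega)}\le C\delta_n^{1/2}\big(|t-s|+|x-y|\big)^{1/4}.$$
Since $20/4>4$ and $z_p(0)=0$, Kolmogorov's continuity theorem gives $\mathbb E\|z_p\|_{L^\infty}^{20}\le C\delta_n^{10}$. ∎

### 4.2 The comparison estimate

**Proposition 7.** Let $u_0^n\to u_0$ in $H$. Let $g_n$ be admissible with $\sup_n\mathbb E\,\mathcal C(g_n)<\infty$. Suppose that $u^{n,g_n}$ converges in probability in $\mathcal E$ to a deterministic $u$. Put $D_*=0$ if $\Lambda>1$, and $D_*=D(u)$ if $\Lambda=1$. Then $D_*\ge0$ and
$$\limsup_n\mathbb E\sup_t\|u^{n,g_n}-v(u_0,g_n)\|^2\le CD_* .$$
The same holds along subsequences.

*Proof.* Write $u_n=u^{n,g_n}$ and $v_n=v(u_0,g_n)$. Fix $m$ and $p$, and set
$$\varphi=P_mu,\qquad z=z_1+\dots+z_p,\qquad\tilde u=u_n-z,\qquad y=\tilde u-\varphi+z_p.$$
Constants below are independent of $n,m,p$. Limits are taken as $n\to\infty$ with $m,p$ fixed. By (4) and the definition of the $z_p$,
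$$d\tilde u=\big((S_n-A)\tilde u-B(u_n)+X_{g_n}u_n\big)dt+\sum_jY_jy\,d\beta_j .\tag{9}$$

By Lemma 6(i), $z$ and $\tilde u$ are bounded in $L^2(\Omega;L^2H^\Lambda)$, uniformly in $n,m,p$. By Lemma 6(ii) and interpolation, $z\to0$ and $\tilde u\to u$ in $L^2(\Omega;L^2H^s)$. The convergence is strong for $s<\Lambda$ and weak for $s=\Lambda$.

For any processes $\psi_n$ with paths in $\mathcal E$,
$$\mathbb E\int_0^T|\langle X_{g_n}\psi_n,z\rangle|\,dt\le L\,\mathbb E\big[\|g_n\|_{L^2H}\|z\|_{L^\infty}\big]\to0 .\tag{10}$$
In the same way, $\mathbb E\int_0^T|\langle B(u_n),z\rangle|\,dt\to0$.

*Step 1: the difference.* The process $w=\tilde u-v_n$ solves
$$dw=\big(-\bar Aw-B(\tilde u)+B(v_n)+X_{g_n}(u_n-v_n)+f\big)dt+\sum_jY_jy\,d\beta_j,$$
where $f=(S_n-\kappa\Delta)\tilde u+B(\tilde u)-B(u_n)$. By Lemmas 1 and 2,
$$\|f\|_{-1}\le C\|\tilde u-\varphi\|_1+\|(S_n-\kappa\Delta)\varphi\|_{-1}+C\|z\|_\sigma .$$
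The last two terms tend to zero in $L^2(\Omega\times[0,T])$.

Since $w=u_n-v_n-z$, skew-symmetry gives
$$\langle X_{g_n}(u_n-v_n),w\rangle=-\langle X_{g_n}(u_n-v_n),z\rangle.$$
Itô's formula and (3) now yield
$$d\|w\|^2\le C\big(\|w\|^2+\|f\|_{-1}^2+\|y\|_1^2+|\langle X_{g_n}(u_n-v_n),z\rangle|\big)dt+2\sum_j\langle Y_jy,w\rangle\,d\beta_j .$$
The martingale has quadratic variation at most $C\sup_{s\le t}\|w(s)\|^2\int_0^t\|y\|_1^2\,ds$. Apply the Burkholder–Davis–Gundy, Young and Gronwall inequalities. Using (10), Lemma 6 and $w(0)\to0$, we obtain
$$\limsup_n\mathbb E\sup_t\|u_n-v_n\|^2\le C\Big(\limsup_n\mathbb E\int_0^T\|\tilde u-u\|_1^2\,dt+\int_0^T\|u-\varphi\|_1^2\,dt+q^p\Big).\tag{11}$$
If $\Lambda>1$, the first term on the right is zero. Letting $m,p\to\infty$ finishes this case.

*Step 2: the case $\Lambda=1$.* Apply Itô's formula to $\|\tilde u\|^2$ in (9). We have
$$\langle X_{g_n}u_n-B(u_n),\tilde u\rangle=-\langle X_{g_n}u_n-B(u_n),z\rangle,$$
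which is negligible by (10). Therefore
$$\mathbb E\|\tilde u(T)\|^2+2\,\mathbb E\int_0^T\big(\|\tilde u\|_1^2+s_n(\tilde u)-s_n(y)\big)dt=\|u_0\|^2+o(1).\tag{12}$$

By Lemma 6(i), replacing $s_n(y)$ by $s_n(\tilde u-\varphi)$ changes the left side by at most $Cq^{p/2}$. Next,
$$s_n(\tilde u)-s_n(\tilde u-\varphi)=-\langle2\tilde u-\varphi,S_n\varphi\rangle .$$
Since $\varphi=P_mu$, the expected time integral of this expression tends to $\kappa\int_0^T\|\varphi\|_1^2\,dt$. Each Fourier coefficient of $\tilde u(T)$ converges, so $\liminf_n\mathbb E\|\tilde u(T)\|^2\ge\|u(T)\|^2$. Finally, weak convergence gives
$$\mathbb E\int_0^T\|\tilde u\|_1^2\,dt=\int_0^T\|u\|_1^2\,dt+\mathbb E\int_0^T\|\tilde u-u\|_1^2\,dt+o(1).$$
Substituting these facts in (12) gives
$$0\le2\limsup_n\mathbb E\int_0^T\|\tilde u-u\|_1^2\,dt\le D(u)+2\kappa\int_0^T\|u-\varphi\|_1^2\,dt+Cq^{p/2}.$$
Insert this in (11) and let $m,p\to\infty$. ∎

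### 4.3 Conclusion

By Proposition 5, it remains to prove $J_{u_0}(u)\le\underline R(u)$ when $\underline R(u)<\infty$ and either $\Lambda>1$ or $D(u)\le0$.

Take $g_n$ as in (6). Proposition 7 gives $D_*=0$, and hence $\mathbb E\,d(v(u_0,g_n),u)^2\to0$. Almost every realization of $g_n$ is a regular control. So for every $K>0$,
$$\inf_{g\text{ regular}}\big\{\mathcal C(g)+Kd(v(u_0,g),u)^2\big\}\le\limsup_n\mathbb E\big[\mathcal C(g_n)+Kd(v(u_0,g_n),u)^2\big]\le\underline R(u).$$
Letting $K\to\infty$ gives $J_{u_0}(u)\le\underline R(u)$. This proves Theorem 1. ∎

**Remarks.**

1. For $\sigma\le1$, the proof of Theorem 1(a) uses $\Lambda>1$ only through the compactness of $H^\Lambda\subset H^1$. It therefore applies to any dissipation with an even symbol $a(k)\ge|2\pi k|^2$ such that $a(k)/|k|^2\to\infty$, however slowly.
2. With $g_n=0$, Proposition 7 gives $\mathbb E\sup_t\|u^n-v(u_0,0)\|^2\to0$ for all $\Lambda\ge1$. This upgrades the convergence in $C([0,T];H^{-\gamma})$ of [LL, Theorem 1.3] to convergence in $C([0,T];L^2)$.

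## 5. Uniqueness when $\Lambda+r\ge5/2$

We show that statement 1 of Theorem 2 implies statements 2, 3 and 4.

Let $u,v$ be weak solutions of (2) with the same data, and let $w=u-v$. Let $K_\delta$ be convolution with a standard even mollifier $\rho_\delta$. Then $K_\delta w$ is absolutely continuous in $H$, and
$$\tfrac12\|K_\delta w(t)\|^2+\int_0^t\big(\langle\bar AK_\delta w,K_\delta w\rangle+\langle B(u)-B(v),K_\delta^2w\rangle\big)ds=\int_0^t\Phi_\delta\,ds,\tag{13}$$
where $\Phi_\delta=\langle g\cdot\nabla w,K_\delta^2w\rangle$. We claim that $\Phi_\delta\to0$ at almost every time, and that
$$|\Phi_\delta|\le C\|g\|_r\,\|w\|\,\|w\|_\Lambda.\tag{14}$$

*Case $r<3/2$.* Put $a=(3-2r)/4$, so that $1+2a\le\Lambda$. The Hölder and Sobolev inequalities give
$$|\langle g\cdot\nabla w,w'\rangle|\le C\|g\|_r\|w\|_{1+a}\|w'\|_a.$$
By density $\langle g\cdot\nabla w,w\rangle=0$, so $\Phi_\delta\to0$. The interpolation inequality $\|w\|_{1+a}\|w\|_a\le\|w\|\,\|w\|_{1+2a}$ gives (14).

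*Case $r=3/2$.* At almost every time, $g\in L^3$, $\nabla w\in L^2$, and $K_\delta^2w\to w$ in $L^6$. So $\Phi_\delta\to\langle g\cdot\nabla w,w\rangle=0$. For the bound, write $\Phi_\delta=\langle\mathcal R_\delta,K_\delta w\rangle$, using the DiPerna–Lions commutator [DL]
$$\mathcal R_\delta(x)=\big(K_\delta(g\cdot\nabla w)-g\cdot\nabla K_\delta w\big)(x)=\int\big(g(x-y)-g(x)\big)\cdot\nabla\rho_\delta(y)\,w(x-y)\,dy .$$
It satisfies $\|\mathcal R_\delta\|_{L^{6/5}}\le C\|\nabla g\|_{L^3}\|w\|$. The embeddings $H^{3/2}\subset W^{1,3}$ and $H^1\subset L^6$ give (14).

The right side of (14) is integrable in time. Let $\delta\to0$ in (13), and use (3) and Gronwall's lemma. This gives $w=0$, which is statement 2.

If $u$ solves (2) with control $g$, then Lemma 4 and uniqueness give $v(u_0,P_mg)\to u$ in $\mathcal E$. Hence $J_{u_0}(u)\le\mathcal C(g)$, and statement 3 follows. Statement 4, with rate function $I_{u_0}$, now follows from Proposition 5. ∎

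## 6. A cascade when $\Lambda+r<5/2$

An incompressible flow cannot concentrate a passive scalar. We show that the pressure allows it to concentrate a passive vector, with arbitrarily small loss of energy. The construction realizes Lie brackets by fast oscillations, as in control theory [KJ]. It then concatenates rescaled copies of one step, as in [De].

Fix a smooth field
$$U_*(x)=\psi(x_1^2+x_2^2,x_3)\,(-x_2,x_1,0),$$
supported in $|x|<1/12$, with $\|U_*\|_{L^2}=L$. For $0\le\tau\le1$ let
$$U(\tau,x)=e^{-3\tau/2}U_*(e^{-\tau}x).$$
Each $U(\tau)$ has the same form as $U_*$, is divergence-free, and is supported in $|x|<1/4$. Also $\partial_\tau U=-(x\cdot\nabla+\frac32)U$.

### 6.1 One dilation step

**Lemma 8.** There is a constant $C$ with the following property. For every integer $\lambda\ge1$ and every torus $\mathbb R^3/(R\mathbb Z)^3$ with $R\ge1$, there are smooth, mean-zero, divergence-free fields $V(\tau),\gamma(\tau)$, $0\le\tau\le1$, such that $V(0)=U(0)$, $V(1)=U(1)$, and for all $\tau$,
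$$\|\partial_\tau V-X_\gamma V\|_{L^2}\le C\lambda^{-1},\qquad\|V\|_{H^5}\le C\lambda^2,\qquad\|\gamma\|_{H^2}\le C\lambda^5 .$$

*Proof.* Sobolev norms in this lemma are inhomogeneous. All explicit fields below are supported in the ball $\mathcal B=\{|x|<1/2\}$, and $\Pi$ is a contraction on every $H^s$. Hence all constants are independent of $R$.

*Step 1: an algebraic identity.* For a unit vector $\xi$ and a scalar function $\chi$, put
$$Q_{\xi,\chi}U=\pi_\xi\big((\xi\times\nabla\chi)\cdot\nabla U\big).$$
We claim that
$$\partial_\tau U=b\cdot\nabla U+\sum_\alpha Q_{\xi_\alpha,\chi_\alpha}U\tag{15}$$
for finitely many $\xi_\alpha$ and $\chi_\alpha\in C_c^\infty(\mathcal B)$, and a divergence-free $b\in C_c^\infty(\mathcal B)$, all independent of $\tau$.

Let
$$\mu_{11}=-2x_1x_2,\qquad\mu_{22}=2x_1x_2,\qquad\mu_{12}=\mu_{21}=x_1^2-x_2^2.$$
Let $M$ be the symmetric 3-tensor whose only nonzero entries are $M_{kl3}=M_{k3l}=M_{3kl}=\mu_{kl}$ for $k,l\in\{1,2\}$. With the Levi-Civita symbol $\epsilon_{mij}$, set
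$$(\mathcal TU)_k=\sum_{i,j,l,m}\epsilon_{mij}\,\partial_iM_{klm}\,\partial_jU_l .$$
Using $U_3=0$ and $\operatorname{div}U=0$, we compute
$$\mathcal TU=\big(2x_2\varpi,\ -2x_1\varpi,\ -4\partial_3(x_1U_1+x_2U_2)\big),\qquad\varpi=\partial_1U_2-\partial_2U_1 .$$
For $U=\Psi\,(-x_2,x_1,0)$ the third component vanishes, and $\varpi=(x_1\partial_1+x_2\partial_2+2)\Psi$. Therefore
$$\mathcal TU=-2(x_1\partial_1+x_2\partial_2+1)U .$$

The tensors $\xi\otimes\xi\otimes\xi$ span the symmetric 3-tensors. So $-\frac34M=\sum_\alpha\chi_\alpha\,\xi_\alpha^{\otimes3}$ with polynomials $\chi_\alpha$. Put $b_0=\sum_\alpha\xi_\alpha\times\nabla\chi_\alpha$, which is divergence-free. Since $\pi_\xi=\mathrm{Id}-\xi\otimes\xi$,
$$\sum_\alpha Q_{\xi_\alpha,\chi_\alpha}U=b_0\cdot\nabla U+\tfrac34\mathcal TU=b_0\cdot\nabla U-\tfrac32(x_1\partial_1+x_2\partial_2+1)U .$$
Thus (15) holds with $b=(x_1/2,\,x_2/2,\,-x_3)-b_0$. To obtain compact supports, multiply each $\chi_\alpha$, and a vector potential of $b$, by a cutoff in $C_c^\infty(\mathcal B)$ that equals $1$ on $|x|\le1/4$.

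*Step 2: each $Q_{\xi,\chi}$ is nearly a commutator.* Let $E=e^{i\lambda\xi\cdot x}$. Write $O(\lambda^{-1})$ for an amplitude supported in $\mathcal B$ whose $C^s$ norms are at most $C_s/\lambda$ for all $s$. For $f$ bounded in $C_c^\infty(\mathcal B;\mathbb C^3)$,
$$\operatorname{curl}\big(i\lambda^{-1}(\xi\times f)E\big)=\big(\pi_\xi f+O(\lambda^{-1})\big)E,$$
$$\nabla\big(-i\lambda^{-1}(\xi\cdot f)E\big)=\big(f-\pi_\xi f+O(\lambda^{-1})\big)E .$$
So $fE$ is a curl, plus a gradient, plus $O(\lambda^{-1})E$. Applying the same decomposition to the last term gives
$$\Pi(fE)=\big(\pi_\xi f+O(\lambda^{-1})\big)E+\varrho,\qquad\|\varrho\|_{H^1}\le C\lambda^{-1}.\tag{16}$$
The same formulas hold for $\bar E$ by conjugation.

Choose orthonormal $a,a'$ with $a\times a'=\xi$. Choose $\zeta\in C_c^\infty(\mathcal B)$ equal to $1$ on the support of $\chi$. The curl formula provides divergence-free fields
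$$G=\big(\chi a+O(\lambda^{-1})\big)E,\qquad G'=\big(\zeta a'+O(\lambda^{-1})\big)\bar E .$$
Insert (16) for $X_{G'}U$ into $X_Gw=\Pi\sum_i\partial_i(G_iw)$. In the main term the phases cancel before differentiation. The remainder $\varrho$ contributes at most $\|G\|_{L^\infty}\|\varrho\|_{H^1}$. The same argument applies with $G$ and $G'$ exchanged. Up to errors of $L^2$ norm $C/\lambda$, we get
$$X_GX_{G'}U\approx\Pi\,\partial_a(\chi\,\pi_\xi\partial_{a'}U),\qquad X_{G'}X_GU\approx\Pi\,\partial_{a'}(\chi\,\pi_\xi\partial_aU).$$
Since $\xi\times\nabla\chi=(\partial_a\chi)a'-(\partial_{a'}\chi)a$, the difference of the right sides is $\Pi Q_{\xi,\chi}U$. The real part of $[X_G,X_{G'}]U$ is
$$[X_{\operatorname{Re}G},X_{\operatorname{Re}G'}]U+[X_{\operatorname{Im}G'},X_{\operatorname{Im}G}]U.$$

Combining this with (15), we obtain a fixed number of real divergence-free fields $G_\alpha,G'_\alpha\in C_c^\infty(\mathcal B)$, $\alpha=1,\dots,\alpha_0$. Their $C^s$ norms are at most $C_s\lambda^s$, and
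$$\|\partial_\tau U-X_bU-\mathcal ZU\|_{L^2}\le C\lambda^{-1},\qquad\text{where }\ \mathcal Z=\sum_\alpha[X_{G_\alpha},X_{G'_\alpha}].\tag{17}$$

*Step 3: averaging.* Define the $2\pi$-periodic fields
$$\Gamma(s)=\sum_\alpha\sqrt{2\alpha}\,\big(G_\alpha\sin\alpha s+G_\alpha'\cos\alpha s\big),\qquad\Gamma^\sharp(s)=\int_0^s\Gamma(s')\,ds'.$$
By orthogonality of sines and cosines, the mean of $X_{\Gamma(s)}X_{\Gamma^\sharp(s)}$ over a period is $\mathcal Z$. Hence
$$V_1(\tau,s)=X_{\Gamma^\sharp(s)}U(\tau),\qquad V_2(\tau,s)=\int_0^s\big(X_{\Gamma(s')}V_1(\tau,s')-\mathcal ZU(\tau)\big)ds'$$
are $2\pi$-periodic in $s$ and vanish at $s=0$. By Leibniz's rule, $V_1$ and $\partial_\tau V_1$ have $H^k$ norms at most $C_k\lambda^k$. Likewise $V_2$ and $\partial_\tau V_2$ have $H^k$ norms at most $C_k\lambda^{k+1}$.

Take $\omega=2\pi\lambda^6$ and set
$$\gamma=b+\omega^{1/2}\Gamma(\omega\tau),\qquad V=U+\omega^{-1/2}V_1(\tau,\omega\tau)+\omega^{-1}V_2(\tau,\omega\tau).$$
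The endpoint values and the bounds on $V$ and $\gamma$ follow at once. With $\partial_\tau V_i$ denoting the derivative in the first argument,
$$\partial_\tau V-X_\gamma V=(\partial_\tau U-X_bU-\mathcal ZU)+\omega^{-1/2}\big(\partial_\tau V_1-X_bV_1-X_\Gamma V_2\big)+\omega^{-1}\big(\partial_\tau V_2-X_bV_2\big).$$
By (17), its $L^2$ norm is at most $C(\lambda^{-1}+\omega^{-1/2}\lambda^2)\le C\lambda^{-1}$. ∎

### 6.2 Concatenation

Since $\Lambda+r<5/2$, we can choose $\vartheta$ with
$$2\Lambda<\vartheta<5-2r.$$
Put
$$\ell_j=e^{-j},\qquad t_j=\sum_{i>j}\ell_i^\vartheta,\qquad w_j=\ell_j^{-3/2}U_*(\cdot/\ell_j).$$
Then $\|w_j\|=L$ and $w_j\rightharpoonup0$ in $H$.

For $j\ge1$, let $V^j,\gamma^j$ be given by Lemma 8 with $R=\ell_j^{-1}$ and $\lambda=j^2$. For $t_j\le t\le t_{j-1}$, put $\tau=(t-t_j)/\ell_j^\vartheta$ and define on $\mathbb T^3$
$$\bar u(t,x)=\ell_j^{-3/2}V^j(\tau,x/\ell_j),\qquad\bar g(t,x)=\ell_j^{1-\vartheta}\gamma^j(\tau,x/\ell_j).$$
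Then $\bar u$ is continuous on $(0,t_0]$, and $\bar u(t_j)=w_j$. We have $2\Lambda<5$ and $r\le2$. So Lemma 8, Lemma 1 and scaling give the following bounds for integrals over $[t_j,t_{j-1}]$:
$$\int\|\partial_t\bar u-X_{\bar g}\bar u\|\,dt\le Cj^{-2},\qquad\int\|\bar A\bar u\|\,dt\le Cj^4\ell_j^{\vartheta-2\Lambda},$$
$$\int\big(\|B(\bar u)\|_{-1}^2+\|\bar u\|_\Lambda^2\big)dt\le Cj^8\ell_j^{\vartheta-2\Lambda},\qquad\int\|\bar g\|_r^2\,dt\le Cj^{20}\ell_j^{5-2r-\vartheta}.$$
All four bounds are summable in $j$.

For $j>k$ define regular controls
$$g_j^+(t)=\bar g(t+t_j),\qquad g_j^-(t)=-\bar g(t_k-t)\qquad\text{for }0<t<t_k-t_j,$$
extended by zero. The paths $\bar u(t+t_j)$ and $\bar u(t_k-t)$ solve (2) with these controls, up to forces controlled by the tails of the first three series. By Lemma 3, there are numbers $\eta_k\to0$, independent of $j$, such that
$$\|v(w_j,g_j^+)(t_k-t_j)-w_k\|\le\eta_k,\tag{18}$$
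$$\|v(w_k,g_j^-)(t_k-t_j)-w_j\|+\|v(w_k,g_j^-)\|_{L^2(0,t_k-t_j;H^\Lambda)}\le\eta_k.\tag{19}$$

Fix $k$ so large that $2t_k<T$, that $\mathcal C(\bar g\mathbf 1_{(0,t_k)})<\eta/2$, and that $\eta_k$ is sufficiently small compared with $L$.

### 6.3 Proof of Theorem 3

(a) As $j\to\infty$, we have $g_j^+\to g:=\bar g\mathbf 1_{(0,t_k)}$ in $L^2H^r$. By Lemma 4, a subsequence of $v_j=v(w_j,g_j^+)$ converges in $\mathcal E$ to a weak solution $u$ with data $(0,g)$. By (18) and weak lower semicontinuity,
$$\|u(t_k)-w_k\|\le\eta_k<L.$$
Hence $u\ne0$.

Apply (8) with the fixed initial datum $w_j$. It gives an integer $n_j$ such that, for this datum and all $n\ge n_j$,
$$\varepsilon_n\log\mathbb P\big(d(u^n,v_j)<1/j\big)\ge-\eta.$$
Let $j(n)\to\infty$ along the subsequence, slowly enough that $n\ge n_{j(n)}$ for large $n$. Then $u_0^n=w_{j(n)}\rightharpoonup0$ and $\overline R(u)\le\eta$.

(b) Let $u_0=w_k$, and let $s_j=\|w_j\|_{-1}$, so that $s_j\to0$. Consider two regular controls:

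- Apply $g_j^-$ for time $t_k-t_j$, and then apply $g_j^+$ immediately.
- Apply $g_j^-$ for time $t_k-t_j$, wait with zero control for time $s_j$, and then apply $g_j^+$.

Both cost less than $\eta$. As $j\to\infty$, both converge in $L^2H^r$ to the same control $g$, and $\mathcal C(g)<\eta$. By Lemma 4, the corresponding solutions converge along a subsequence to weak solutions $u'$ and $u''$ with data $(u_0,g)$. Both limits have $J_{u_0}\le\eta$. Both satisfy the energy inequality, by lower semicontinuity.

For the first control, (18), (19) and Lemma 3 give
$$\|u'(2t_k)-w_k\|\le C\eta_k.$$

For the second control, the paths $e^{-t\bar A}w_j$ tend to zero in $\mathcal E$. Hence $B(e^{-t\bar A}w_j)\to0$ in $L^2H^{-1}$. Moreover
$$\|e^{-s_j\bar A}w_j\|\le s_j^{-1/2}\|w_j\|_{-1}\to0.$$
By (19) and Lemma 3, the solution has norm at most $C\eta_k+o(1)$ at the end of the waiting period. We use (19) before the waiting period and the energy identity after it. The waiting period shrinks to the point $t_k$, so lower semicontinuity gives
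$$\|u''(t)\|^2+2\int_0^t\langle\bar Au'',u''\rangle\,ds\le C\eta_k^2\qquad\text{for }t_k<t\le T .$$
Since $\eta_k$ is small compared with $L=\|w_k\|$, we have $u'\ne u''$, and the energy inequality is strict for $u''$ at $T$. ∎

### 6.4 End of the proof of Theorem 2

Suppose $\Lambda+r<5/2$, and take $u$ from Theorem 3(a).

- Statement 2 fails, because $0$ is another solution with the same data.
- Statement 3 fails, because $I_0(u)<\eta$ while $J_0(u)=\infty$. Indeed, $v(0,g)=0$ for every regular $g$.
- Statement 4 fails. The rate function of an LDP equals the local rate. The local rate at $u$ is infinite for $u_0^n=0$, since then $u^n\equiv0$. It is at most $\eta$ for the data $u_0^n\rightharpoonup0$ of Theorem 3(a).

Together with Section 5, this proves Theorem 2. ∎

**Remark.** Let $\Lambda>1$ and $\Lambda+r<5/2$. Then the uniform Laplace principle on the ball $\{\|u_0\|\le L\}$ also fails.

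Take a continuous $F:\mathcal E\to[0,2\eta]$ with $F(0)=2\eta$ and $F=0$ near $u$. Let $\mathcal V_n(u_0)$ be the left side of (5) for the initial datum $u_0$. For fixed $n$, the paths $y_j=e^{t(S_n-A)}w_j$ tend to zero in $\mathcal E$. For the solution started at $w_j$, Itô's formula and the Burkholder–Davis–Gundy inequality give
$$\mathbb E\sup_t\|u^n-y_j\|^2\le C\int_0^T\|y_j\|_{\max(1,\sigma)}^2\,dt\to0.$$
Hence $\lim_j\mathcal V_n(w_j)=2\eta$ for each $n$. On the other hand, (8) gives $\limsup_n\mathcal V_n(w_j)\le\eta$ for all large $j$ in the subsequence. So $\mathcal V_n$ does not converge uniformly on the ball.
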